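\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbb{K}}

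\begin{document}

\title{Lattices of thick subcategories and t-structures for Calabi--Yau categories of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\Gamma$ be the $N$-Calabi--Yau Ginzburg dg algebra of a Dynkin quiver, for any $N\geq 2$. We prove that every indecomposable perfect $\Gamma$-module with infinite-dimensional cohomology generates the same thick subcategory as a summand of a silting object. This classifies the thick subcategories of $\operatorname{per}\Gamma$ up to those consisting of finite-dimensional modules. We also classify all t-structures, bounded or not, on the finite-dimensional derived category of $\Gamma$, and show that their equivalence classes form a lattice, as does each individual class. Both classifications are governed by a lattice of parabolic subcategories, which for $N=2$ is the lattice of parabolic subgroups of the Artin group.
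\end{abstract}

\tableofcontents

\section{Introduction}

Thick subcategories and t-structures are two basic means of taking a triangulated category apart, and both are ordered by inclusion. Thick subcategories always form a lattice, but computing it is hard. Most computations rely either on commutative algebra, as in Neeman's theorem on perfect complexes \cite{Nee92}, or on detailed control of the indecomposable objects. Examples of the second kind are the work of Ingalls and Thomas on quivers \cite{IT}, of K\"ohler on finite triangulated categories \cite{Koh}, and of Page on subcategories generated by strings over gentle algebras \cite{Page}. For t-structures even the existence of meets and joins is a problem, studied in \cite{Bon,BPP}. Gratz and Zvonareva \cite{GZ} determined both posets for the discrete cluster categories of type $A$, and found that non-crossing partitions govern both.

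In this paper we take up the same two problems for the Calabi--Yau categories of arbitrary Dynkin type. Let $Q$ be a quiver of type $A$, $D$ or $E$, let $N\geq 2$, and let $\Gamma$ be its $N$-Calabi--Yau Ginzburg dg algebra. We write $\cT$ for the category of perfect dg $\Gamma$-modules, and $\cD\subseteq\cT$ for those with finite-dimensional total cohomology. The quotient $\cC=\cT/\cD$ is the $(N-1)$-cluster category of $Q$. Over $\mathbb C$, the category $\cT$ is the wrapped Fukaya category of the Milnor fibre of the corresponding simple singularity \cite{EL,LU}. For $N=2$, the category $\cD$ contains the modules over the preprojective algebra, which is wild for all but finitely many $Q$. So we cannot work from a list of objects.

The place of non-crossing partitions is taken by the \textbf{parabolic subcategories} of $\cD$. These are the thick subcategories generated by some of the simple objects in the heart of a bounded t-structure. Our main result is the following.

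\begin{thm}[Theorem \ref{T:thick}, Corollary \ref{C:generation}]\label{T:A}
There is a bijection
\[
\{(\cW,\cS_0)\mid \cW \text{ parabolic},\ \cS_0\subseteq\cW \text{ thick}\}\longrightarrow\{\text{thick subcategories of }\cT\},\qquad (\cW,\cS_0)\mapsto \cW^\perp\oplus\cS_0 .
\]
In particular, every indecomposable object $A\in\cT\setminus\cD$ generates the same thick subcategory as a summand of a silting object. It generates $\cT$ if and only if $\Hom^*(A,Z)\neq0$ for all nonzero $Z\in\cD$.
\end{thm}

Thus, however complicated $A$ may be, cones and summands reduce it to a summand of a silting object. For $N=2$ there are only finitely many subcategories $\thick A$ up to spherical twists. We do \emph{not} classify the thick subcategories contained in $\cD$. Theorem \ref{T:A} reduces the classification for $\cT$ to these, and they are left open here.

The theorem rests on a general existence result for projective objects. It holds for every Calabi--Yau triple in the sense of Iyama and Yang \cite{IY} whose cluster category has finitely many indecomposables.

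\begin{thm}[Theorem \ref{T:projective}]
Let $\cU\subseteq\cT$ be a bounded above subcategory closed under suspension, extensions and summands. If $\cU\not\subseteq\cD$, then $\cU$ contains a nonzero object $P$ with $\Hom(P,\Sigma\cU)=0$.
\end{thm}

No approximation property is assumed of $\cU$, and the hypothesis on $\cC$ cannot be dropped (Remark \ref{R:Kronecker}). The idea is to find an Auslander--Reiten triangle in $\cC$ which is detected by $\cU$, and to turn it into a projective object of $\cU$ by duality. The duality is that of Amiot \cite{Ami}. The search for the triangle is modelled on Auslander's induction on the length of functors and on Krause's saturated ideals \cite{Kra}.

For t-structures our classification is complete. The bounded t-structures on $\cD$ are known to correspond to silting objects \cite{AMY}; see also \cite{HW,PSZ}. We show that all the others come from parabolic subcategories.

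\begin{thm}[Theorem \ref{T:tstructures}]
Every bounded t-structure on a parabolic subcategory extends to a t-structure on $\cD$ with the same aisle, and to one with the same coaisle. Every t-structure on $\cD$ arises in one of these two ways.
\end{thm}

Finally we determine the resulting orders. Equivalence of t-structures is meant in the sense of Neeman, as in \cite{GZ}.

\begin{thm}[Proposition \ref{P:Par}, Theorems \ref{T:Artin} and \ref{T:lattice}]
The parabolic subcategories form a lattice $\Par$, which for $N=2$ is the lattice of parabolic subgroups of the Artin group of $Q$. The equivalence classes of t-structures on $\cD$ form the lattice obtained by placing $\Par^{op}$ on top of $\Par$, identifying the two copies of $\cD$. Each equivalence class is itself a lattice, whose meet is the intersection of aisles.
\end{thm}

In contrast with \cite{GZ}, the poset of all t-structures need not be a lattice (Proposition \ref{P:nolattice}). Our results also give a new proof of the theorem of Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} that parabolic subgroups form a lattice, in simply laced type. The intersection property behind that theorem has recently been proved for all Artin groups \cite{OAI}.

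\section{Set-up}

We work over an algebraically closed field $\bK$, with duality $D=\Hom_\bK(-,\bK)$, and fix $N\geq2$. Suspension is denoted by $\Sigma$, and $\Hom^*(A,B)=\bigoplus_i\Hom(A,\Sigma^iB)$. Subcategories are full and closed under isomorphisms, finite sums and summands. A subcategory is \textbf{suspended} if it is closed under $\Sigma$ and extensions. As in \cite{GZ}, a t-structure is a pair $(\cX,\cY)$ of an aisle and a coaisle with $\Hom(\cX,\cY)=0$, and its heart is $\cX\cap\Sigma\cY$.

An object $P$ is \textbf{presilting} if $\Hom(P,\Sigma^iP)=0$ for $i>0$. It is \textbf{silting} if moreover it generates the whole category as a thick subcategory.

\begin{definition}[{\cite[\S5]{IY}}]
An \textbf{$N$-Calabi--Yau triple} $(\cT,\cD,M)$ consists of a Hom-finite Krull--Schmidt triangulated category $\cT$, a thick subcategory $\cD$ and a silting object $M$, such that the following hold.
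\begin{enumerate}
\item There is a bifunctorial isomorphism $\Hom(Z,\Sigma^NA)\cong D\Hom(A,Z)$ for $Z\in\cD$ and $A\in\cT$.
\item The subcategories
\[
\cT^{\leq0}=\{A\mid \Hom(M,\Sigma^iA)=0\text{ for }i>0\},\qquad \cT^{>0}=\{A\mid \Hom(M,\Sigma^iA)=0\text{ for }i\leq0\}
\]
form a t-structure, and $\cT^{>0}\subseteq\cD$.
\end{enumerate}
Its \textbf{cluster category} is $\cC=\cT/\cD$. The triple is of \textbf{finite type} if $\cC$ has finitely many indecomposables up to isomorphism.
\end{definition}

The category $\cC$ is Hom-finite and Krull--Schmidt, with Serre functor $\Sigma^{N-1}$. Moreover $\End_\cC(M)=\End_\cT(M)$, and $\Hom_\cC(M,\Sigma M)=0$ if $N\geq3$ \cite[\S5]{IY}. We use the same symbol for an object or morphism of $\cT$ and its image in $\cC$. An undecorated $\Hom$ refers to $\cT$.

A subcategory is \textbf{bounded above} if it lies in some $\cT^{\leq m}$. Since $M$ generates $\cT$, every object lies in some $\cT^{\leq m}$, and for $A\in\cT$ and $Z\in\cD$ we have
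\begin{equation}\label{E:vanish}
\Hom(A,\cT^{\leq -m})=0\quad\text{and}\quad\Hom(\cT^{\leq-m},Z)=0\qquad\text{for }m\gg0.
\end{equation}
The second statement follows from the first by duality. Duality also shows that $\Hom^*(A,Z)$ is finite-dimensional, and that it vanishes if and only if $\Hom^*(Z,A)$ does. In that case we call $A$ and $Z$ \textbf{orthogonal}. For a class $\cW\subseteq\cD$, we write $\cW^\perp$ for the objects of $\cT$ orthogonal to all of $\cW$. No nonzero presilting object lies in $\cD$, because $\Hom(Z,\Sigma^NZ)\cong D\End(Z)$.

From now on, except in Subsections \ref{S:duality}--\ref{S:proj}, the categories $\cT$, $\cD$ and $\cC$ are those attached to the Ginzburg dg algebra $\Gamma$ of a connected Dynkin quiver $Q$ with $n$ vertices. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{Kel,Ami,Guo,IY} The triple $(\cT,\cD,\Gamma)$ is $N$-Calabi--Yau, and $\cC$ is the $(N-1)$-cluster category of $Q$. For $N=2$ this is the category of projective modules over the preprojective algebra. In particular the triple is of finite type. As $Q$ is connected, $\Hom^*_\cC(c,c')\neq0$ for all nonzero $c,c'\in\cC$.

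\item[(F2)] \cite{AMY,AM} The category $\cT$ is silting-discrete. Consequently every presilting object is a summand of a silting object. Every basic silting object $M$ has $n$ indecomposable summands $M_i$, and $(\cT,\cD,M)$ is an $N$-Calabi--Yau triple. Every bounded t-structure on $\cD$ is the restriction of the t-structure of such an $M$. Its heart is equivalent to $\operatorname{mod}\End(M)$, and its simple objects $S_j$ satisfy $\dim\Hom^*(M_i,S_j)=\delta_{ij}$.

\item[(F3)] \cite[\S\S3,5]{IY} Let $P$ be a summand of a silting object $M$. Let $q\colon\cT\to\cT_P=\cT/\thick P$ be the quotient functor, and let $\cD_P$ consist of the objects of $\cD$ orthogonal to $P$. Then $(\cT_P,\cD_P,qM)$ is an $N$-Calabi--Yau triple. Its cluster category is a subquotient of $\cC$, so it is of finite type. Every presilting object of $\cT_P$ is isomorphic to some $qP'$ with $P\oplus P'$ presilting.
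\end{enumerate}

In (F3) we identify $\cD_P$ with its essential image under $q$. This is harmless, since orthogonality gives
\begin{equation}\label{E:q}
\Hom(A,W)\cong\Hom(qA,qW)\quad\text{and}\quad\Hom(W,A)\cong\Hom(qW,qA)\qquad(A\in\cT,\ W\in\cD_P).
\end{equation}
The category $\cD_P$ is generated by the simples $S_j$ for which $M_j$ is not a summand of $P$. So the parabolic subcategories are exactly the categories $\cD_P$. A nonzero object of $\cT_P$ has a nonzero map to a shift of its top cohomology, which lies in $\cD_P$. Hence
\begin{equation}\label{E:perp}
\cD_P^\perp=\thick P .
\end{equation}

\section{Thick subcategories}

This section is devoted to the following two theorems.

\begin{thm}\label{T:thick}
Every thick subcategory $\cS$ of $\cT$ is an orthogonal direct sum $\cS=\thick P\oplus\cS_0$, where $P$ is presilting and $\cS_0$ is a thick subcategory of $\cD_P$. The subcategories $\thick P$ and $\cS_0$ are determined by $\cS$, and every such sum is thick.
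\end{thm}

\begin{thm}\label{T:projective}
Let $(\cT,\cD,M)$ be any $N$-Calabi--Yau triple of finite type. Let $\cU\subseteq\cT$ be a bounded above suspended subcategory which is not contained in $\cD$. Then there is a nonzero $P\in\cU$ with $\Hom(P,\Sigma\cU)=0$. In particular $P$ is presilting.
\end{thm}

In the next three subsections we prove Theorem \ref{T:projective}, and $(\cT,\cD,M)$ is any triple of finite type.

\subsection{Duality}\label{S:duality}

The first two lemmas are a form of Amiot's construction of the Serre duality on $\cC$ \cite[\S1]{Ami}. We include proofs, since we need to know which morphisms of $\cC$ lift to $\cT$.

\begin{lemma}\label{L:five}
For $A,B\in\cT$ there is an exact sequence, natural in $A$ and $B$,
\[
\Hom(B,\Sigma^{N-1}A)\to\Hom_\cC(B,\Sigma^{N-1}A)\xrightarrow{\ \partial\ }D\Hom(A,B)\to\Hom(B,\Sigma^NA)\to\Hom_\cC(B,\Sigma^NA).
\]
\end{lemma}

\begin{proof}
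Consider the truncation triangles $\tau^{\leq-m}B\to B\to\tau^{>-m}B$, whose third terms lie in $\cD$. By \eqref{E:vanish}, the maps $\tau^{\leq-m}B\to B$ are cofinal among the maps to $B$ with cone in $\cD$. So $\Hom_\cC(B,-)=\varinjlim_m\Hom(\tau^{\leq-m}B,-)$. For $m\gg0$, duality and \eqref{E:vanish} give
\[
\Hom(\tau^{>-m}B,\Sigma^NA)\cong D\Hom(A,\tau^{>-m}B)\cong D\Hom(A,B).
\]
Now apply $\Hom(-,\Sigma^NA)$ to the triangles and pass to the colimit.
\end{proof}

For $w\in\Hom_\cC(A,\Sigma^{N-1}A)$ set $\tr_A(w)=\partial(w)(\mathrm{id}_A)$.

\begin{lemma}\label{L:trace}
Let $u\in\Hom_\cC(B,\Sigma^{N-1}A)$.
\begin{enumerate}
\item The morphism $u$ lifts to $\cT$ if and only if $\tr_A(ug)=0$ for all $g\in\Hom(A,B)$.
\item We have $\tr_A(ug)=\tr_B(\Sigma^{N-1}g\circ u)$ for all $g\in\Hom_\cC(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\Hom(A,B)$, naturality of $\partial$ gives $\tr_A(ug)=\partial(u)(g)=\tr_B(\Sigma^{N-1}g\circ u)$. This proves (1), and proves (2) for morphisms $g$ of $\cT$. The class of morphisms $g$ of $\cC$ which satisfy (2) for all $u$ is closed under composition. It also contains the inverse of any of its invertible members $g$: given $u'\colon A\to\Sigma^{N-1}B$, apply (2) for $g$ to $u=\Sigma^{N-1}g^{-1}\circ u'\circ g^{-1}$. So it contains every morphism of $\cC$.
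\end{proof}

\begin{lemma}\label{L:period}
Let $A,B\in\cT$.
\begin{enumerate}
\item The map $\Hom(\Sigma^mA,B)\to\Hom_\cC(\Sigma^mA,B)$ is bijective for $m\gg0$.
\item For arbitrarily large $m$ there is a morphism $\Sigma^mA\to A$ in $\cT$ which is invertible in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{L:five} and \eqref{E:vanish}. As $\Sigma$ permutes the finitely many indecomposables of $\cC$, we have $\Sigma^mA\cong A$ in $\cC$ for arbitrarily large $m$. Now (2) follows from (1).
\end{proof}

\subsection{Null morphisms}

Fix a subcategory $\cU$ as in Theorem \ref{T:projective}.

\begin{definition}
Let $U\in\cU$. A morphism $f\in\Hom_\cC(U,c)$ \textbf{descends} if $f=hj$ for some $U'\in\Sigma\cU$, some morphism $j\colon U\to U'$ \emph{of $\cT$}, and some $h\in\Hom_\cC(U',c)$. A morphism $g\colon c\to c'$ of $\cC$ is \textbf{null} if $gf$ descends for all $U\in\cU$ and all $f\in\Hom_\cC(U,c)$.
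\end{definition}

Sums of descending morphisms descend, and the null morphisms form an ideal of $\cC$.

\begin{lemma}\label{L:saturated}
Let $e\xrightarrow{p}c\xrightarrow{a}c''\to\Sigma e$ be a triangle in $\cC$, and let $g\colon c\to c'$. If $a$ and $gp$ are null, then so is $g$.
\end{lemma}

\begin{proof}
Let $f\in\Hom_\cC(U,c)$ with $U\in\cU$. Write $af=hj$ with $j\colon U\to U'$ in $\cT$ and $U'\in\Sigma\cU$. Complete $j$ to a triangle
\[
\Sigma^{-1}U'\to V\xrightarrow{t}U\xrightarrow{j}U'
\]
in $\cT$. Then $V\in\cU$. Since $aft=0$, the morphism $ft$ factors through $p$. As $gp$ is null, we get $gft=h_1j_1$ with $j_1\colon V\to V'$ in $\cT$ and $V'\in\Sigma\cU$.

Let $W$ be the homotopy pushout of $t$ and $j_1$ in $\cT$. There is a triangle $V'\to W\to U'\to\Sigma V'$, so $W\in\Sigma\cU$. The morphisms $gf\colon U\to c'$ and $h_1\colon V'\to c'$ agree on $V$. Hence $gf$ factors in $\cC$ through the morphism $U\to W$ of $\cT$, that is, $gf$ descends.
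\end{proof}

Every indecomposable $c\in\cC$ has an Auslander--Reiten triangle
\[
\Sigma^{N-2}c\to e_c\xrightarrow{p_c}c\xrightarrow{a_c}\Sigma^{N-1}c .
\]
Here $p_c$ lies in the radical of $\cC$, and $a_cr=0$ for every radical morphism $r$ ending in $c$.

\begin{proposition}\label{P:notnull}
There is an indecomposable $c\in\cC$ such that $a_c$ is not null.
\end{proposition}

\begin{proof}
Suppose that all $a_c$ are null. We first show that every morphism of $\cC$ is null. Since $\cC$ is of finite type, $\rad^\ell=0$ for some $\ell$. Assume that all morphisms in $\rad^{i+1}$ are null, and let $g\colon c\to c'$ lie in $\rad^i$. We may take $c$ indecomposable. Then $gp_c$ lies in $\rad^{i+1}$, so $g$ is null by Lemma \ref{L:saturated}. Descending induction from $i=\ell-1$ to $i=0$ proves the claim.

In particular, the identity of each $U\in\cU$ descends. So each $U\in\cU$ admits a morphism to an object of $\Sigma\cU$ which is a split monomorphism in $\cC$. Shifting and iterating, we find morphisms $U\to U_m$ in $\cT$, with $U_m\in\Sigma^m\cU$, which are split monomorphisms in $\cC$. As $\cU$ is bounded above, they vanish for $m\gg0$ by \eqref{E:vanish}. So $U=0$ in $\cC$ for all $U\in\cU$, contrary to our assumption.
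\end{proof}

\subsection{Projective objects}\label{S:proj}

\begin{proof}[Proof of Theorem \ref{T:projective}]
By Proposition \ref{P:notnull} there are an indecomposable $c\in\cC$, an object $P\in\cU$ and a morphism $f\in\Hom_\cC(P,c)$ such that $af$ does not descend, where $a=a_c$. Passing to a summand, we may assume that $P$ is indecomposable in $\cT$. As $af\neq0$, the morphism $f$ is not radical. Set
\[
\cU^+=\Sigma^{2-N}\cU .
\]
This is a suspended subcategory, and it contains $\cU$ because $N\geq2$.

\medskip\noindent
\textbf{Step 1.} \emph{For $V\in\cU^+$ and $f'\in\Hom_\cC(V,c)$ there is $g\in\Hom(V,P)$ such that $fg-f'$ is radical.}

Composition is a perfect pairing between $\Hom_\cC(V,c)/\rad$ and $\Hom_\cC(c,V)/\rad$, with values in $\End_\cC(c)/\rad=\bK$. So if the claim fails, there is a split monomorphism $s\colon c\to V$ in $\cC$ such that $fgs$ is radical for all $g\in\Hom(V,P)$. Consider
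\[
u=\Sigma^{N-1}s\circ af\in\Hom_\cC(P,\Sigma^{N-1}V).
\]
For every $g\in\Hom(V,P)$, Lemma \ref{L:trace}(2) gives $\tr_V(ug)=\tr_c(afgs)=0$. By Lemma \ref{L:trace}(1), $u$ lifts to $\cT$. Its target lies in $\Sigma\cU$. Composing with a retraction of $\Sigma^{N-1}s$ shows that $af$ descends, a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{Let $i\colon P\to V$ be a morphism of $\cT$ with $V\in\cU^+$. If $f$ factors through $i$ in $\cC$, then $i$ is a split monomorphism in $\cT$.}

Write $f=f'i$ and choose $g$ as in Step 1. Then $f(gi)\equiv f$ modulo the radical, and so $f(gi)^r\equiv f$ for all $r$. Thus $gi$ is not nilpotent. As $\End(P)$ is a finite-dimensional local algebra, $gi$ is invertible.

\medskip\noindent
\textbf{Step 3.} \emph{For $B\in\Sigma^{-1}\cU^+$ the map $\Hom(B,P)\to\Hom_\cC(B,P)$ is injective.}

Let $z\colon B\to P$ vanish in $\cC$, and form a triangle $B\xrightarrow{z}P\xrightarrow{i}V\to\Sigma B$. Then $V\in\cU^+$, and $f$ factors through $i$ in $\cC$. By Step 2, $i$ is a split monomorphism, so $z=0$.

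\medskip\noindent
\textbf{Step 4.} \emph{For $B\in\cU^+$ the map $\Hom(B,P)\to\Hom_\cC(B,P)$ is surjective.}

Let $h\in\Hom_\cC(B,P)$. By Lemma \ref{L:period} there are $m>0$ and a morphism $v\colon\Sigma^mB\to B$ of $\cT$, invertible in $\cC$, such that $hv$ lifts to a morphism $h'$ of $\cT$. Form the homotopy pushout of $v$ and $h'$ in $\cT$. It consists of morphisms $i\colon P\to V$ and $l\colon B\to V$ with $lv=ih'$, and the cone of $i$ is isomorphic to the cone of $v$. The latter is an extension of $\Sigma^{m+1}B$ by $B$, so it lies in $\cU^+$, and it also lies in $\cD$. Hence $V\in\cU^+$ and $i$ is invertible in $\cC$. By Step 2, $i$ has a retraction $r$ in $\cT$. Then $rlv=h'$, so $rl$ lifts $h$.

\medskip\noindent
\textbf{Step 5.} Let $U\in\cU$, and apply Lemma \ref{L:five} with $A=P$ and $B=\Sigma U$. Up to shift, the first map of the sequence is that of Step 4 for the object $\Sigma^{2-N}U$, so it is surjective. The last map is that of Step 3 for the object $\Sigma^{1-N}U$, so it is injective. Therefore $\Hom(P,\Sigma U)=0$.
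\end{proof}

\subsection{Classification of thick subcategories}

We return to the Ginzburg dg algebra of $Q$.

\begin{proof}[Proof of Theorem \ref{T:thick}]
By (F2) we can choose a presilting object $P\in\cS$ with as many non-isomorphic indecomposable summands as possible. The image $q\cS$ is a thick subcategory of $\cT_P$, and $\cS$ is its preimage.

Suppose that $q\cS$ contains an object outside $\cD_P$. The suspended subcategory generated by this object is bounded above. By (F3) and Theorem \ref{T:projective}, it contains a nonzero presilting object. This object has the form $qP'$ with $P\oplus P'$ presilting. Then $P'$ lies in $\cS$ but not in $\add P$, which contradicts the choice of $P$. Hence $q\cS\subseteq\cD_P$.

So for $A\in\cS$ there is an isomorphism $qA\cong qW$ with $W\in\cD_P$. By \eqref{E:q}, this isomorphism and its inverse lift to morphisms $W\to A\to W$ whose composite is the identity. Thus $A\cong A'\oplus W$ with $qA'=0$, that is, with $A'\in\thick P$. This gives $\cS=\thick P\oplus\cS_0$ with $\cS_0=\cS\cap\cD_P$.

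The indecomposable objects of $\cS$ outside $\cD$ all lie in $\thick P$, and they include the indecomposable summands of $P$. So they generate $\thick P$, which is therefore determined by $\cS$. Hence so are $\cD_P$ and $\cS_0$. Finally, a direct sum of two mutually orthogonal thick subcategories is thick.
\end{proof}

Together with \eqref{E:perp}, this gives the bijection of Theorem \ref{T:A}.

\begin{corollary}\label{C:generation}
Let $\mathcal A$ be a set of indecomposable objects of $\cT$, none of which lies in $\cD$. Then $\thick\mathcal A=\thick P$ for a presilting object $P$. The objects of $\cD$ orthogonal to $\mathcal A$ form a parabolic subcategory $\cW$, and $\thick\mathcal A=\cW^\perp$.
\end{corollary}

\begin{proof}
Write $\thick\mathcal A=\thick P\oplus\cS_0$. Each object of $\mathcal A$ lies in one of the two summands, and it cannot lie in $\cS_0\subseteq\cD$. So $\thick\mathcal A=\thick P$ and $\cW=\cD_P$. Now use \eqref{E:perp}.
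\end{proof}

\begin{remark}\label{R:Kronecker}
Both theorems fail without the finite type hypothesis. Take the Kronecker quiver and $N=3$, and let $A$ be induced from a simple regular representation. The image of $\thick A$ in the cluster category is nonzero and lies in a homogeneous tube, which has no nonzero rigid objects. So $\thick A$ contains no nonzero presilting object.
\end{remark}

\section{T-structures and parabolic subcategories}

We call $\cH\subseteq\cD$ a \textbf{partial heart} if it is a Serre subcategory of the heart of a bounded t-structure on $\cD$. Then $\cW=\thick\cH$ is parabolic, and $\cH$ is the heart of a bounded t-structure $(\cW^{\leq0},\cW^{>0})$ on $\cW$.

\subsection{Classification of t-structures}

\begin{thm}\label{T:tstructures}
For every partial heart $\cH$ there is a t-structure $t_-(\cH)$ on $\cD$ with aisle $\cW^{\leq0}$, and a t-structure $t_+(\cH)$ on $\cD$ with coaisle $\cW^{>0}$. Both have heart $\cH$, and they coincide if and only if $\cW=\cD$. Every t-structure on $\cD$ is of one of these forms.
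\end{thm}

We begin by identifying the possible hearts. The next lemma is a version of results of Hara and Wemyss \cite{HW}.

\begin{lemma}\label{L:heart}
Let $Z\in\cD$ satisfy $\Hom(Z,\Sigma^iZ)=0$ for $i<0$. Then $Z$ lies in the heart of a bounded t-structure. If moreover $Z=B_1\oplus\dots\oplus B_r$ with $\dim\Hom(B_i,B_j)=\delta_{ij}$, then the heart can be chosen so that the $B_i$ are simple in it.
\end{lemma}

\begin{proof}
By (F2), the heart of every bounded t-structure has finite length. So any set of its objects generates a torsion class, at which we can tilt \cite{HRS}.

Suppose that the lowest and highest cohomology of $Z$ lie in degrees $a<b$. Then $\Hom(H^bZ,H^aZ)\cong\Hom(Z,\Sigma^{a-b}Z)=0$. Tilt at the torsion class generated by $H^bZ$. As $H^aZ$ is torsion free, the new cohomology of $Z$ lies in degrees $a+1,\dots,b$. The first claim follows by induction.

For the second, let $Z$ lie in the heart, and tilt at the torsion class $\mathcal G$ generated by the $B_i$. Every nonzero map from an object of $\mathcal G$ to $B_i$ is surjective with kernel in $\mathcal G$ \cite[\S2]{Asai}. A subobject of $B_i$ in the tilted heart is a map from an object of $\mathcal G$ to $B_i$ with torsion free kernel. It is therefore zero or an isomorphism.
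\end{proof}

\begin{proposition}\label{P:partial}
The heart $\cH$ of any t-structure on a thick subcategory of $\cD$ is a partial heart.
\end{proposition}

\begin{proof}
Fix $Z\in\cH$. We claim that the length of $Z$ is bounded as we range over all hearts of bounded t-structures on $\cD$ which contain it.

For $N=2$, the classes of the simples of such a heart form a base of the root system in $K_0(\cD)$, by (F4) below. There are finitely many bases, and the claim follows. For $N\geq3$, let the heart be $\operatorname{mod}\End(M)$ with $M$ basic. Since $\Hom_\cC(M,\Sigma M)=0$, taking the cone of a projective presentation shows that every indecomposable module has the form $\Hom_\cC(M,c)$, with $c$ indecomposable. As $\cC$ is of finite type, such modules have uniformly bounded length. The object $Z$ has at most $\dim\End(Z)$ indecomposable summands, so the claim follows again.

Now take a finite filtration of $Z$ in $\cH$ with nonzero factors. By Lemma \ref{L:heart}, applied to the sum of all its terms and factors, it is also a filtration in the heart of a bounded t-structure. So its length is bounded, and $\cH$ is a length category. By the second part of Lemma \ref{L:heart}, $\cH$ has at most $n$ simple objects, and they are all simple in the heart of a single bounded t-structure. Their extension closure is $\cH$.
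\end{proof}

In particular, the bounded t-structures on parabolic subcategories correspond exactly to the partial hearts.

For the rest of this subsection, fix a partial heart $\cH$. Choose a basic silting object $M$ whose heart contains $\cH$ as a Serre subcategory, and a summand $P$ of $M$ with $\cW=\thick\cH=\cD_P$. The t-structure of $qM$ on $\cT_P$ has coaisle $\cW^{>0}$.

By Lemma \ref{L:period}, for each indecomposable summand $P_i$ of $P$ there is a morphism $v_i\colon\Sigma^mP_i\to P_i$, with $m>0$, which is invertible in $\cC$. Its cone $K_i$ lies in $\cD\cap\thick P$.

\begin{lemma}\label{L:K}
The objects $K_i$ are indecomposable, and no two of them are orthogonal. An object of $\cD$ is orthogonal to all of them if and only if it lies in $\cW$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of the simples in the heart of $M$. By (F2), $\dim\Hom^*(K_i,S)=2$. For any nonzero $Z\in\cD$ we have $\dim\Hom^*(Z,S)\geq2$. Indeed, if $a\leq b$ are the extreme degrees of its cohomology, then $\Hom(Z,\Sigma^{-b}S)\neq0$ and $\Hom(Z,\Sigma^{N-a}S)\cong D\Hom(S,\Sigma^aZ)\neq0$. So $K_i$ is indecomposable.

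If $Z\in\cD$ is orthogonal to $K_i$, then $v_i$ induces an automorphism of nonzero degree of the finite-dimensional graded space $\Hom^*(P_i,Z)$. So $Z$ is orthogonal to $P_i$. The converse is clear, and this proves the last claim.

Finally, suppose that $K_j$ is orthogonal to $K_i$, and hence to $P_i$. Then $\Hom^*(P_i,P_j)$ is periodic. It vanishes in positive degrees, so it is zero. By Lemma \ref{L:period}, $\Hom_\cC^*(P_i,P_j)=0$, which contradicts (F1).
\end{proof}

\begin{proposition}\label{P:dichotomy}
Let $(\cX,\cY)$ be a t-structure on $\cD$ with heart $\cH$. Then $\cX\subseteq\cW$ or $\cY\subseteq\cW$.
\end{proposition}

\begin{proof}
We write $\tau$ for the truncations with respect to $(\cX,\cY)$ in $\cD$, and with respect to $qM$ in $\cT_P$. Note that $\cW^{\leq0}\subseteq\cX$ and $\cW^{>0}\subseteq\cY$.

Let $A\in\cX$. Then $\tau^{>-k}A$ lies in $\cW^{>-k}$ for every $k$. By \eqref{E:q}, the object $q\tau^{\leq-k}A$ has no nonzero maps to $\cW^{>-k}$. So $q$ takes the truncation triangles of $A$ to those of $qA$. For $B\in\cY$, any $j$, and $k\gg0$, we obtain
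\begin{align*}
\Hom(A,\Sigma^jB)&\cong\Hom(\tau^{>-k}A,\Sigma^jB)\cong\Hom(\tau^{>-k}qA,\Sigma^jqB)\\
&\cong D\Hom(qB,\Sigma^{N-j}\tau^{>-k}qA)\cong D\Hom(qB,\Sigma^{N-j}qA),
\end{align*}
using \eqref{E:q}, duality and \eqref{E:vanish}. Since $A,B\in\cD$, it follows that $\Hom^*(qB,qA)$ is finite-dimensional.

Now let $Z\in\cD\cap\thick P$, with truncation triangle $A\to Z\to B$. As $qZ=0$, we have $qB\cong\Sigma qA$. Hence $\Hom^*(qA,qA)$ is finite-dimensional. By Lemma \ref{L:period}(2) for $\cT_P$, the object $qA$ vanishes in the cluster category of $\cT_P$, so it lies in $\cW$. Therefore $q\tau^{\leq-k}A=0$ for $k\gg0$, which means that $\tau^{\leq-k}A\in\thick P$. By orthogonality,
\[
A\cong\tau^{\leq-k}A\oplus W,\qquad\text{where } W=\tau^{>-k}A\in\cW\cap\cX .
\]
But $\Hom(W,A)\cong\Hom(W,Z)=0$, so $W=0$. Thus $A\in\Sigma^k\cX$ for all $k$. It follows that $A$ is orthogonal to $B$, and so $Z\cong A\oplus B$.

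Apply this to the shifts of the indecomposable object $K_i$. Each of them lies in $\cX$ or in $\cY$, and if one lies in $\cX$ then all do. So either all shifts of $K_i$ lie in $\cX$, or all lie in $\cY$. No two $K_i$ are orthogonal, so the same alternative holds for all $i$. In the first case $\cY$ is orthogonal to every $K_i$, and in the second case $\cX$ is. We conclude by Lemma \ref{L:K}. If $P=0$, then $\cW=\cD$ and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tstructures}]
Let $Z\in\cD$. By \eqref{E:q}, the truncation $qZ\to\tau^{>0}qZ$ lifts to a morphism from $Z$ to an object of $\cW^{>0}$, and the cocone of this morphism has no nonzero maps to $\cW^{>0}$. So $\cW^{>0}$ is a coaisle in $\cD$. The duality $D$ identifies $\cD^{op}$ with the corresponding category for $Q^{op}$, and preserves partial hearts. Hence $\cW^{\leq0}$ is an aisle in $\cD$. Both t-structures have heart $\cH$. They agree exactly when aisle and coaisle both lie in $\cW$, that is, when $\cW=\cD$.

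Conversely, let $(\cX,\cY)$ be a t-structure on $\cD$. Its heart $\cH$ is a partial heart by Proposition \ref{P:partial}, and $\cX\subseteq\cW$ or $\cY\subseteq\cW$ by Proposition \ref{P:dichotomy}. As $\cW^{\leq0}\subseteq\cX$ and $\cW^{>0}\subseteq\cY$, we get $\cX=\cW^{\leq0}$ or $\cY=\cW^{>0}$.
\end{proof}

\subsection{Non-degenerate and bounded t-structures}

If $\cW\neq\cD$, then all shifts of the nonzero objects $K_i$ lie in the coaisle of $t_-(\cH)$ and in the aisle of $t_+(\cH)$. This gives the following.

\begin{corollary}\label{C:nondeg}
A t-structure on $\cD$ is non-degenerate if and only if it is bounded. Its aisle is bounded above if and only if it is of the form $t_-(\cH)$.
\end{corollary}

\section{Lattice structure}

Let $\Par$ be the set of parabolic subcategories of $\cD$, ordered by inclusion.

\begin{proposition}\label{P:Par}
Any intersection of parabolic subcategories is parabolic, so $\Par$ is a complete lattice. The map $\cW\mapsto\cW^\perp$ is an anti-isomorphism from $\Par$ to the poset of thick subcategories of $\cT$ generated by indecomposable objects outside $\cD$.
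\end{proposition}

\begin{proof}
For the first claim, given a family $\cD_{P_\alpha}$, apply Corollary \ref{C:generation} to the indecomposable summands of all the $P_\alpha$. The second claim follows from that corollary and \eqref{E:perp}.
\end{proof}

For $N=2$, let $\Br$ be the Artin group of $Q$, with standard generators $\sigma_j$. For a set $J$ of vertices, let $\Br_J$ be the subgroup generated by the $\sigma_j$ with $j\in J$. The \textbf{parabolic subgroups} are the conjugates of the $\Br_J$. Write $\Gamma_j$ for the indecomposable summands of $\Gamma$ and $S_j$ for the corresponding simples. We use one more known fact.

\begin{enumerate}
\item[(F4)] \cite{BT,MY} The group $\Br$ acts on $\cT$, with $\sigma_j$ acting as the spherical twist along $S_j$, and hence as a simple reflection on $K_0(\cD)$. The action on isomorphism classes of basic silting objects is simply transitive. The two mutations of $\Gamma$ at $\Gamma_j$ are $\sigma_j^{\pm1}\Gamma$.
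\end{enumerate}

By (F2) and (F4), the parabolic subcategories are the categories $b\cD_J$ with $b\in\Br$, where $\cD_J=\thick\{S_j\mid j\in J\}$. In particular, there are finitely many of them up to the action of $\Br$.

\begin{thm}\label{T:Artin}
For $N=2$, the assignment $b\cD_J\mapsto b\,\Br_J\,b^{-1}$ is an isomorphism from $\Par$ to the poset of parabolic subgroups of $\Br$.
\end{thm}

\begin{proof}
It suffices to show that $bS_j\in\cD_J$ if and only if $b\sigma_jb^{-1}\in\Br_J$, for every $b$, $j$ and $J$. Set $P=\bigoplus_{i\notin J}\Gamma_i$, so that $\cD_J=\cD_P$.

First, $\sigma_j$ fixes an object $A\in\cT$ up to isomorphism if and only if $A$ is orthogonal to $S_j$. One direction is immediate from the definition of the twist. For the other, $\sigma_jS_j\cong\Sigma^{-1}S_j$, so $\sigma_jA\cong A$ forces the finite-dimensional space $\Hom^*(S_j,A)$ to be periodic, hence zero. Thus $bS_j\in\cD_J$ if and only if $b\sigma_jb^{-1}$ fixes $P$.

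It remains to see that the stabiliser of $P$ is $\Br_J$. It contains $\Br_J$ by the previous paragraph. Conversely, suppose that $g$ fixes $P$, so that $P$ is a summand of $g\Gamma$. The silting objects containing $P$ correspond to the silting objects of $\cT_P$, compatibly with order and mutation \cite[\S3]{IY}. So $\cT_P$ is silting-discrete, and hence silting-connected \cite{Aih}. Therefore $g\Gamma$ is obtained from $\Gamma$ by mutations at summands outside $P$. By (F4), $g\Gamma\cong g'\Gamma$ for some $g'\in\Br_J$, and so $g=g'$.
\end{proof}

We return to arbitrary $N$. Two t-structures with aisles $\cX$ and $\cX'$ are \textbf{equivalent} if $\Sigma^m\cX\subseteq\cX'\subseteq\Sigma^{-m}\cX$ for some $m$. Equivalence classes are ordered by setting $[\cX]\leq[\cX']$ if $\Sigma^m\cX\subseteq\cX'$ for some $m$. The following lemma is a standard consequence of all hearts having finite length; compare \cite{AMY,PSZ}.

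\begin{lemma}\label{L:sandwich}
Let $\cU_0$ be the aisle of a bounded t-structure on a parabolic subcategory $\cW$. Every suspended subcategory $\cU$ with $\Sigma^m\cU_0\subseteq\cU\subseteq\cU_0$ is the aisle of a bounded t-structure on $\cW$.
\end{lemma}

\begin{proof}
Let $\cU_j$ be the suspended subcategory generated by $\cU$ and $\Sigma^j\cU_0$, so that $\cU_m=\cU$. Suppose that $\cU_j$ is the aisle of a bounded t-structure on $\cW$. Its heart has finite length by Proposition \ref{P:partial}. The category $\cU_{j+1}$ is generated by $\cU$ and $\Sigma\cU_j$, so it is the aisle of the tilt at the torsion class generated by $H^0(\cU)$. The claim follows by induction.
\end{proof}

\begin{thm}\label{T:lattice}
The equivalence classes of t-structures on $\cD$ form the lattice obtained by placing $\Par^{op}$ on top of $\Par$, identifying the two copies of $\cD$. Each equivalence class is a lattice under inclusion of aisles. Its meet is given by intersecting aisles, and its join by intersecting coaisles.
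\end{thm}

\begin{proof}
Let $\cH$ and $\cH'$ be partial hearts, generating $\cW$ and $\cW'$. Both have finitely many simples. So $[t_-(\cH)]\leq[t_-(\cH')]$ if and only if $\cW\subseteq\cW'$. Dually, $[t_+(\cH)]\leq[t_+(\cH')]$ if and only if $\cW\supseteq\cW'$. In particular, the class of the bounded t-structures lies above every $[t_-(\cH)]$ and below every $[t_+(\cH)]$. The first claim now follows from Theorem \ref{T:tstructures} and Proposition \ref{P:Par}.

The class of $t_-(\cH)$ consists of the t-structures whose aisles are aisles of bounded t-structures on $\cW$. By Lemma \ref{L:sandwich}, the intersection of two such aisles is another one. So is the suspended subcategory that they generate, and the corresponding coaisle in $\cD$ is the intersection of the two coaisles. The class of $t_+(\cH)$ is treated dually.
\end{proof}

Meets and joins can fail to exist between different classes.

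\begin{proposition}\label{P:nolattice}
If $N=2$ and $n\geq3$, then the poset of all t-structures on $\cD$ is not a lattice.
\end{proposition}

\begin{proof}
Choose vertices $1,2,3$ forming a path in $Q$, and write $\alpha_j$ for the class of $S_j$. Let $B$ and $B'$ be the two uniserial modules over the preprojective algebra with composition factors $S_1,S_2,S_3$ and $S_3,S_2,S_1$, read from the top. Neither has a nonzero map to or from $S_2$. Their class $\alpha_1+\alpha_2+\alpha_3$ is orthogonal to $\alpha_2$ for the Euler form. Hence both are orthogonal to $S_2$. By Lemma \ref{L:heart} and Theorem \ref{T:tstructures}, each of $B$ and $B'$ generates an aisle.

Suppose that these two aisles have a join $\cX$. The standard aisle of $\cD_{\{1,2,3\}}$ is an upper bound for them, and so is the aisle of $t_+(\add\Sigma^jS_2)$ for every $j$. So $\cX$ is bounded above, lies in $\cD_{\{1,2,3\}}$, and is orthogonal to $S_2$. By Corollary \ref{C:nondeg}, $\cX$ is the aisle of some $t_-(\cH)$.

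The classes of the simples of $\cH$ are linearly independent roots of $A_3$ orthogonal to $\alpha_2$. The only such roots are $\pm(\alpha_1+\alpha_2+\alpha_3)$. So $\cH=\add S$ for a single spherical object $S$. An object of $\thick S$ with cohomology in two different degrees has a nonzero endomorphism of negative degree. Therefore $B$ and $B'$ are both shifts of $S$. This is impossible, as they are non-isomorphic modules.
\end{proof}

\end{document}
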